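\documentclass[12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}

\title[A short proof of the Backman--Baker--Yuen theorem]{A short proof of the Backman--Baker--Yuen bijection theorem for regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\con}{\mathsf{c}}
\newcommand{\del}{\mathsf{d}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
Let $M$ be a regular matroid with {\em acyclic signatures} of its circuits and cocircuits. Backman, Baker and Yuen used the signatures to attach an orientation to each basis of $M$, and proved that these orientations represent every {\em circuit-cocircuit reversal class} exactly once. Their proof uses zonotopal subdivisions. Later proofs use oriented matroid programming, or a painting lemma together with Gioan's enumeration of the classes.

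We give a short proof which needs none of these tools. Its main step is one induction: the difference between the actual and the predicted number of preimages of an orientation changes sign when an element is reversed, and it vanishes somewhere, so it vanishes everywhere.

Finally, we deduce that the reversal classes form a torsor for the Jacobian of $M$, and we show that the same induction proves the extension to oriented matroids due to Backman, Santos and Yuen.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The bijection for graphs}

Call two orientations of a finite connected graph $G$ {\em equivalent} if one can be turned into the other by successively reversing directed cycles and directed cuts. Gioan \cite{Gioan07} showed that the set $\cG(G)$ of equivalence classes has as many elements as $G$ has spanning trees. The Jacobian group of $G$ acts simply transitively on $\cG(G)$ \cite{Backman}, so a bijection between trees and classes transfers this action to the trees.

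Backman, Baker and Yuen \cite{BBY} found a family of such bijections. Choose a direction $\sigma(C)$ for every cycle $C$ and a direction $\sigma^*(D)$ for every minimal cut $D$, and view these as vectors indexed by the edges. The {\em signature} $\sigma$ (resp.\ $\sigma^*$) is {\em acyclic} if no nontrivial nonnegative combination of its vectors is zero. A spanning tree $T$ now determines an orientation $\cO_T$: an edge outside $T$ follows the chosen direction of its fundamental cycle, and an edge of $T$ follows that of its fundamental cut.

\begin{theorem}[{\cite[Theorem 1.1.2]{BBY}}]\label{thm:graphs}
If $\sigma$ and $\sigma^*$ are acyclic, then each class in $\cG(G)$ contains $\cO_T$ for exactly one spanning tree $T$.
\end{theorem}

\subsection{The bijection for regular matroids}

These definitions make sense for any regular matroid $M$, with circuits, cocircuits and bases in place of cycles, minimal cuts and spanning trees; see \S\ref{sec:background}. Theorem~\ref{thm:graphs} is the graphic case of the main theorem of \cite{BBY}:

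\begin{theorem}[{\cite[Theorem 1.2.2]{BBY}}]\label{thm:main}
Suppose that $\sigma$ and $\sigma^*$ are acyclic circuit and cocircuit signatures of a regular matroid $M$. Then $B\mapsto[\cO_B]$ is a bijection from the set of bases of $M$ to the set $\cG(M)$ of circuit-cocircuit reversal classes.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{thm:main} directly from the definitions. We do not assume that the two sets have the same size. The companion result on the Jacobian then takes only a few more lines.

\begin{theorem}[{\cite[Theorem 1.2.1]{BBY}}]\label{thm:torsor}
For a regular matroid $M$, the group $\Jac(M)$ has a canonical simply transitive action on $\cG(M)$.
\end{theorem}

\subsection{Overview of the proof}

An orientation is {\em compatible} if all of its directed circuits and cocircuits have the directions chosen by $\sigma$ and $\sigma^*$. As in \cite{BBY}, the main work lies in the following statement, which does not need regularity.

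\begin{theorem}[{\cite[Theorem 1.4.1]{BBY}}]\label{thm:real}
Suppose that $M$ is represented by a real matrix and that $\sigma,\sigma^*$ are acyclic. Then $B\mapsto\cO_B$ is a bijection from the bases of $M$ to the compatible orientations.
\end{theorem}

Let $n(\cO)$ be the number of bases sent to $\cO$, and let $a(\cO)$ be $1$ if $\cO$ is compatible and $0$ otherwise. Theorem~\ref{thm:real} says that $n=a$. The two functions obey the same deletion-contraction rule, so by induction $n-a$ takes opposite values at two orientations which differ in one element. Both functions vanish at an orientation containing a wrongly directed circuit or cocircuit. Since the cube of orientations is connected, $n-a$ is identically zero. This gives injectivity and surjectivity together.

To pass to Theorem~\ref{thm:main}, we order the orientations by the cone which the signatures generate. A maximal element of a reversal class is compatible, and $\cO_B$ is the greatest element of its class.

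The whole proof is contained in \S\ref{sec:real} and \S\ref{sec:classes}. It uses no polyhedral subdivision, no form of the Farkas lemma or of linear programming duality, no conformal decomposition into circuits, and no enumerative theorem.

\subsection{An extension to oriented matroids}

Backman, Santos and Yuen \cite{BSY} generalized Theorem~\ref{thm:real} to arbitrary oriented matroids, with signatures induced by a generic lifting and a generic extension. In \S\ref{sec:om} we check that our induction proves their theorem as well.

\subsection{Related work}

The original proof \cite{BBY} subdivides a zonotope into cells indexed by bases, interprets $B\mapsto\cO_B$ as a small shift of the cells, and obtains surjectivity from the Farkas lemma. The proof in \cite{BSY} finds the preimage of an orientation as the optimum of an oriented matroid program, whose existence is the main theorem of oriented matroid programming.

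The closest earlier proof is the combinatorial one of Ding \cite{Ding1}. He proves injectivity with the $3$-painting lemma, a form of the Farkas lemma, and then deduces surjectivity from Gioan's enumeration of reversal classes \cite{Gioan07,Gioan08}. His method is developed further in \cite{Ding2} and \cite{BDK}, where it yields more general bijections that we do not treat. Our Lemmas~\ref{lem:expand} and~\ref{lem:fit} amount to his observation that acyclic signatures are {\em triangulating} \cite{Ding2}. The induction in \S\ref{sec:induction} replaces the painting lemma, the injectivity argument and the enumeration.

We keep track of minors by means of the {\em fourientations} of Backman and Hopkins \cite{BH}, which Ding \cite{Ding2} also uses. Bernardi and Fang \cite{BF} prove a four-term identity of the same shape as \eqref{eq:a} for fourientations of graphs with connectivity constraints, and sum it to obtain equalities of cardinalities; they also reprove Gioan's count for graphs. The appeal to orthogonality in our proof of \eqref{eq:a} is familiar from the inductive proof of the painting lemma (see \cite[\S3.4]{BLSWZ}). What we believe to be new is the pointwise use of such an identity, applied to $n-a$ and propagated around the cube. A related parity phenomenon occurs in the pseudo unique sink orientations of Bosshard and G\"artner \cite{BG}.

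Finally, finding a compatible orientation by repeated reversals is a known argument \cite{BBY,GY}. The proof of Lemma~\ref{lem:greatest} is a substitute for the fact, used in those papers, that equivalent orientations differ by disjoint circuits and cocircuits.

\section{Background}\label{sec:background}

\subsection{Real representations and regular matroids}

We use only the first notions of matroid theory, for which see \cite{Oxley}. Let $M$ be the matroid of a real matrix $A$ whose columns are indexed by a finite set $E$. The kernel $V$ and the row space $V^*$ of $A$ are orthogonal complements in $\RR^E$. The {\em circuits} (resp.\ {\em cocircuits}) of $M$ are the minimal supports of nonzero vectors in $V$ (resp.\ $V^*$).

A set $B\subseteq E$ is a {\em basis} if and only if $B$ contains no circuit and $E\setminus B$ contains no cocircuit. All bases have the same size. For $e\notin B$, the {\em fundamental circuit} $C(B,e)$ is the only circuit in $B\cup\{e\}$. For $e\in B$, the {\em fundamental cocircuit} $C^*(B,e)$ is the only cocircuit in $(E\setminus B)\cup\{e\}$. Each of these contains $e$.

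The vectors of $V$ supported in a given circuit form a line. We fix two opposite nonzero vectors on each such line and call them {\em signed circuits}. {\em Signed cocircuits} are defined in the same way from $V^*$. Since $V\perp V^*$, we have the {\em orthogonality property}: if the supports of a signed circuit and a signed cocircuit meet, then their signs agree at some common element and differ at another.

The matroid $M$ is {\em regular} if $A$ can be taken totally unimodular. For regular matroids we always use such an $A$, and we scale the signed circuits and cocircuits to have entries in $\{0,\pm1\}$, as Cramer's rule allows. We put
\[
\Lambda=V\cap\ZZ^E,\qquad \Lambda^*=V^*\cap\ZZ^E,\qquad L=\Lambda\oplus\Lambda^*.
\]
The {\em Jacobian} of $M$ is $\Jac(M)=\ZZ^E/L$; see \cite[\S2.1]{BBY} for other descriptions.

\subsection{Orientations, reversals, and signatures}

An {\em orientation} is a vector $\cO\in\{\pm1\}^E$. A signed circuit or cocircuit $v$ {\em occurs} in $\cO$ if $\cO(e)=\sign v(e)$ for all $e\in\supp v$. If $M$ is regular, {\em reversing} such a $v$ replaces $\cO$ by the orientation $\cO-2v$. Reversals generate an equivalence relation, whose classes $[\cO]$ form the set $\cG(M)$. Note that equivalent orientations are congruent modulo $2L$.

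A {\em circuit signature} $\sigma$ selects, for every circuit $C$, one of the two signed circuits with support $C$. It is {\em acyclic} if $\sum_C\lambda_C\sigma(C)=0$ with all $\lambda_C\geq0$ forces all $\lambda_C=0$. The same terms apply to a {\em cocircuit signature} $\sigma^*$. Given $\sigma$ and $\sigma^*$, an orientation is {\em compatible} if none of the vectors $-\sigma(C)$, $-\sigma^*(D)$ occurs in it, and the orientation of a basis $B$ is
\[
\cO_B(e)=\begin{cases}
\sign\,\sigma(C(B,e))(e) & \text{if } e\notin B,\\
\sign\,\sigma^*(C^*(B,e))(e) & \text{if } e\in B.
\end{cases}
\]

\begin{example}[{cf.\ \cite[Example 1.1.1]{BBY}}]\label{ex:lex}
Order $E$ linearly, take an orientation $\cO_0$, and sign each circuit and cocircuit so that it agrees with $\cO_0$ at its least element. Both signatures are acyclic, because a positive combination of these vectors has no cancellation at the least element of the union of their supports. If $e$ is the least element of $E$, then $\cO_B(e)=\cO_0(e)$ for every basis $B$.
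\end{example}

\section{Bases and compatible orientations for matroids over $\RR$}\label{sec:real}

In this section $A$ is any real matrix, and $\sigma,\sigma^*$ are acyclic signatures.

\subsection{The cone generated by the signatures}

Let $K\subseteq\RR^E$ be the set of nonnegative combinations of all the vectors $\sigma(C)$ and $\sigma^*(D)$. If such a combination vanishes, then its circuit part and its cocircuit part vanish separately, since $V\cap V^*=\{0\}$. By acyclicity all its coefficients are zero. Hence
\begin{equation}\label{eq:pointed}
K\cap(-K)=\{0\}.
\end{equation}

\begin{lemma}\label{lem:expand}
Let $B$ be a basis. If $v\in V$ and $v(e)\cO_B(e)\geq0$ for all $e\notin B$, then $v\in K$. The same is true if $v\in V^*$ and $v(e)\cO_B(e)\geq0$ for all $e\in B$.
\end{lemma}

\begin{proof}
In the first case, put $v_e=\sigma(C(B,e))$ for $e\notin B$. Then
\[
v=\sum_{e\notin B}\frac{v(e)}{v_e(e)}\,v_e,
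\]
because the difference of the two sides lies in $V$ and is supported in $B$. The coefficients are nonnegative, as $v_e(e)$ has sign $\cO_B(e)$. In the second case, expand $v$ in the vectors $\sigma^*(C^*(B,e))$, $e\in B$, in the same way.
\end{proof}

\subsection{Fourientations and bases}\label{sec:four}

A {\em fourientation} is a map $W:E\to\{1,-1,\con,\del\}$. The letters stand for ``contracted'' and ``deleted''; in \cite{BH} such elements are called bioriented and unoriented. We say that:
\begin{itemize}
\item a signed circuit $v$ {\em occurs} in $W$ if $W(e)\in\{\sign v(e),\con\}$ for all $e\in\supp v$;
\item a signed cocircuit $v$ {\em occurs} in $W$ if $W(e)\in\{\sign v(e),\del\}$ for all $e\in\supp v$;
\item a basis $B$ {\em fits} $W$ if $W(e)\in\{\cO_B(e),\con\}$ for all $e\in B$, and $W(e)\in\{\cO_B(e),\del\}$ for all $e\notin B$.
\end{itemize}
An {\em obstruction} of $W$ is a vector $-\sigma(C)$ or $-\sigma^*(D)$ which occurs in $W$, and $W$ is {\em compatible} if it has no obstruction. Let $a(W)$ be $1$ if $W$ is compatible and $0$ otherwise, and let $n(W)$ be the number of bases which fit $W$. We will show that $n=a$.

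\begin{example}
Let $A=(1\ \ 1)$, with chosen circuit $(1,-1)$ and chosen cocircuit $(1,1)$. The bases $\{1\}$ and $\{2\}$ fit the fourientations in $\{1,\con\}\times\{-1,\del\}$ and $\{1,\del\}\times\{1,\con\}$, respectively. The two possible obstructions occur on $\{-1,\con\}\times\{1,\con\}$ and $\{-1,\del\}\times\{-1,\del\}$. These four sets partition the sixteen fourientations.
\end{example}

\begin{lemma}\label{lem:fit}
If some basis fits $W$, then $W$ is compatible.
\end{lemma}

\begin{proof}
Let $B$ fit $W$, and let $v$ be a signed circuit (resp.\ cocircuit) occurring in $W$. Comparing the definitions gives $\sign v(e)=W(e)=\cO_B(e)$ for all $e\in\supp v$ outside $B$ (resp.\ inside $B$). So $v\in K$ by Lemma~\ref{lem:expand}. Then $-v\notin K$ by \eqref{eq:pointed}, and $v$ is not an obstruction.
\end{proof}

\subsection{The induction}\label{sec:induction}

\begin{lemma}\label{lem:dc}
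Let $W$ be a compatible fourientation with $W(e)=\pm1$. Let $W'$, $W_\con$, $W_\del$ be obtained by changing the value at $e$ to $-W(e)$, $\con$, $\del$, respectively. Then
\begin{align}
n(W)+n(W')&=n(W_\con)+n(W_\del),\label{eq:n}\\
a(W)+a(W')&=a(W_\con)+a(W_\del).\label{eq:a}
\end{align}
\end{lemma}

\begin{proof}
A basis which satisfies the fitting conditions away from $e$ contributes $1$ to each side of \eqref{eq:n}. Any other basis contributes $0$.

A signed circuit occurs in $W_\con$ if and only if it occurs in at least one of $W,W'$, while a signed cocircuit occurs in $W_\con$ if and only if it occurs in both. As $W$ has no obstruction, the obstructions of $W_\con$ are exactly the circuit obstructions of $W'$. Dually, those of $W_\del$ are exactly the cocircuit obstructions of $W'$.

Now $W'$ cannot have obstructions of both kinds. Both would be nonzero at $e$, since neither occurs in $W$, and both would have sign $W'(f)$ at each element $f$ of their common support, contrary to orthogonality. So one of $a(W_\con),a(W_\del)$ equals $1=a(W)$, and the other equals $a(W')$.
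\end{proof}

\begin{theorem}\label{thm:four}
For every fourientation $W$ we have $n(W)=a(W)$.
\end{theorem}

\begin{proof}
Put $\delta=n-a$. By Lemma~\ref{lem:fit}, $\delta$ vanishes on incompatible fourientations. Given a partition $E=I\sqcup J\sqcup R$, let $Q\cong\{\pm1\}^R$ be the cube of fourientations equal to $\con$ on $I$, to $\del$ on $J$, and to $\pm1$ on $R$. We prove that $\delta=0$ on $Q$ by induction on $|R|$. Since a cube is connected, the following two claims suffice.

\medskip

{\em The function $\delta$ vanishes somewhere on $Q$.} If $I\cup R$ contains a circuit $C$, or $J\cup R$ contains a cocircuit $D$, choose the signs on $R$ so that $-\sigma(C)$ or $-\sigma^*(D)$ occurs. This gives an incompatible member of $Q$. Otherwise $I$ and $I\cup R$ are both bases, so $R=\emptyset$. Then $I$ is the only basis fitting the single member $W$ of $Q$, and $n(W)=1=a(W)$ by Lemma~\ref{lem:fit}.

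\medskip

{\em If $W,W'\in Q$ differ at exactly one element, then $\delta(W')=-\delta(W)$.} If both are incompatible, both values are zero. Otherwise we may assume that $W$ is compatible, and Lemma~\ref{lem:dc} and the induction hypothesis give
\[
\delta(W)+\delta(W')=\delta(W_\con)+\delta(W_\del)=0.\qedhere
\]
\end{proof}

\begin{corollary}[Theorem~\ref{thm:real}]\label{cor:real}
The map $B\mapsto\cO_B$ is a bijection from bases to compatible orientations.
\end{corollary}

\begin{proof}
A basis $B$ fits an orientation $\cO$ if and only if $\cO=\cO_B$. So $\cO$ has exactly $a(\cO)$ preimages.
\end{proof}

\section{Reversal classes of a regular matroid and the Jacobian}

In this section $A$ is totally unimodular. We keep the acyclic signatures $\sigma,\sigma^*$ and the cone $K$.

\subsection{From compatible orientations to reversal classes}\label{sec:classes}

Write $x\preceq y$ if $y-x\in K$. By \eqref{eq:pointed}, this is a partial order on $\RR^E$.

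\begin{lemma}\label{lem:greatest}
If $B$ is a basis and $\cO$ is an orientation congruent to $\cO_B$ modulo $2L$, then $\cO\preceq\cO_B$.
\end{lemma}

\begin{proof}
Write $\cO_B-\cO=2(u+v)$ with $u\in\Lambda$ and $v\in\Lambda^*$. For each $e$ we have $u(e)+v(e)\in\{0,\cO_B(e)\}$. Two integers whose sum is $0$ or $\pm1$ cannot have a positive product, so $u(e)v(e)\leq0$. As $\sum_e u(e)v(e)=0$, every one of these products is zero. Hence $u(e)$ and $v(e)$ both lie in $\{0,\cO_B(e)\}$, and $u,v\in K$ by Lemma~\ref{lem:expand}.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:main}]
The map $B\mapsto[\cO_B]$ is a bijection from the bases of $M$ to $\cG(M)$.
\end{corollary}

\begin{proof}
If $[\cO_B]=[\cO_{B'}]$, then $\cO_B\preceq\cO_{B'}\preceq\cO_B$ by Lemma~\ref{lem:greatest}. Thus $\cO_B=\cO_{B'}$, and $B=B'$ by Corollary~\ref{cor:real}.

Each class is finite, so it has a maximal element $\cO$. If $\cO$ had an obstruction $v$, then reversing $v$ would give the strictly larger element $\cO-2v$ of the same class. So $\cO$ is compatible, and $\cO=\cO_B$ for some $B$ by Corollary~\ref{cor:real}.
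\end{proof}

This completes the proof of the main theorem.

\subsection{The action of the Jacobian}

Let $\Omega\subseteq\ZZ^E$ be the set of vectors whose entries are all odd. The group $\ZZ^E$ acts simply transitively on $\Omega$ by $\gamma\cdot x=x-2\gamma$, so $\Jac(M)$ acts simply transitively on $\Omega/2L$. (Compare \cite{BDK}, where orientations are vectors with entries $\pm\frac12$.) Theorem~\ref{thm:torsor} therefore follows from the next statement, in which no signature appears.

\begin{proposition}
The map $\cG(M)\to\Omega/2L$ given by $[\cO]\mapsto\cO+2L$ is a bijection.
\end{proposition}

\begin{proof}
Acyclic signatures exist by Example~\ref{ex:lex}. Every class then has the form $[\cO_B]$, and Lemma~\ref{lem:greatest} shows that $\cO_B=\cO_{B'}$ whenever the two are congruent modulo $2L$. So the map is injective.

For surjectivity it is enough to show that the image, which is nonempty, is stable under the action of $s\mathbf{1}_e$ for every sign $s=\pm1$ and every standard basis vector $\mathbf{1}_e$. Apply Theorem~\ref{thm:main} to the signatures of Example~\ref{ex:lex}, with $e$ least and $\cO_0(e)=s$. It shows that every class contains an orientation $\cO$ with $\cO(e)=s$. Then $\cO-2s\mathbf{1}_e$ is again an orientation, as required.
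\end{proof}

Thus $s\mathbf{1}_e$ acts on a class by choosing a representative with value $s$ at $e$ and reversing $e$. This is the action defined in \cite[\S4.3]{BBY}.

\section{Liftings, extensions, and oriented matroids}\label{sec:om}

\subsection{The theorem of Backman, Santos and Yuen}

Let $M$ be an oriented matroid of rank $r$ on $E$. Signed circuits and cocircuits are now sign vectors, and they still have the orthogonality property \cite[\S3.4]{BLSWZ}. The definition of $\cO_B$ and those of \S\ref{sec:four} involve only signs, so they apply unchanged.

A cocircuit signature $\sigma^*$ is {\em induced by a generic extension} if there is an oriented matroid $M'$ of rank $r$ on $E\sqcup\{f\}$, with $M'\setminus f=M$, in which $(\sigma^*(D),1)$ is a signed cocircuit for every cocircuit $D$ of $M$. A circuit signature is {\em induced by a generic lifting} if it has this property as a cocircuit signature of the dual of $M$.

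\begin{theorem}[\cite{BSY}]
If $\sigma$ is induced by a generic lifting and $\sigma^*$ by a generic extension, then $B\mapsto\cO_B$ is a bijection from the bases of $M$ to the compatible orientations.
\end{theorem}

\begin{proof}
The arguments of \S\ref{sec:induction} use only the underlying matroid, the orthogonality property and Lemma~\ref{lem:fit}. It therefore suffices to prove that lemma in the present setting, and by duality we need only exclude cocircuit obstructions.

Let $B$ fit $W$. Then $B$ is also a basis of $M'$. Let $z$ be the signed circuit of $M'$ supported in $B\cup\{f\}$ with $z(f)=-1$. For $e\in B$, the signed cocircuit $(\sigma^*(C^*(B,e)),1)$ differs from $z$ in sign at $f$, and the only other element their supports can share is $e$. By orthogonality, $z(e)=\cO_B(e)$.

If $-\sigma^*(D)$ occurred in $W$, it would agree with $\cO_B$ on $D\cap B$. The signed cocircuit $(-\sigma^*(D),-1)$ would then agree with $z$ on all of their common support $(D\cap B)\cup\{f\}$, contrary to orthogonality.
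\end{proof}

\end{document}
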